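\documentclass[aps,prd,preprint,nofootinbib,eqsecnum]{revtex4-2}
\usepackage{amsmath}
\newcommand{\dd}{\text{d}}
\newcommand{\Gc}{\Gamma_{\text{c}}}
\newcommand{\As}{\rlap{\,/}A}

\begin{document}

\title{Asymptotics of heavy-meson form factors without endpoint
divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combining a summation of double logarithms with the renormalization
group, we derive the large-recoil limit of the Isgur--Wise function,
for which one-gluon exchange gives divergent integrals. Soft-quark
ladders and Sudakov corrections add up to a total derivative. This
removes the divergences, and it also removes the overall factor of
$\alpha_s$. The result is
$\xi=8\pi^2f^2\varphi_+'(0)\varphi_-(0)/[N_c(v\cdot v')^2]$, where
$\varphi_\pm$ are the light-cone wave functions of the meson, and all
quantities are renormalized at $\mu^2\sim\Lambda^2v\cdot v'$. In terms
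of wave functions at a hadronic scale, $\xi$ factorizes into
convergent fractional moments. The formula has next-to-leading
logarithmic accuracy and includes the quark--antiquark--gluon
component of the meson. Its expansion reproduces the double and the
single logarithm of the two-loop QCD sum rule. We discuss the
consequences for physical form factors and for their zeros.
\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

In the heavy-quark effective theory (HQET), all transitions between
two ground-state mesons are governed by one function of
$w=v\cdot v'$~\cite{IW}. We use the notation of Grozin and
Neubert~\cite{GN}, in which the heavy antiquark is a scalar field
$Q_v^*$ and the meson is described by a spinor with $\rlap/v\,u=u$.
The decay constant $f=\frac12f_M\sqrt{m_Q}$ and the Isgur--Wise
function are then given by
\begin{equation}
 \langle0|Q_v^*q|M(v)\rangle=f\,u(v)\,,\qquad
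 \langle M(v')|Q_v^*Q_{v'}|M(v)\rangle=\xi(w,\mu)\,\bar u(v')u(v)\,.
\end{equation}
For $w=\cosh\vartheta\gg1$, the exchange of one hard gluon leads
to~\cite{GN}
\begin{equation}
 \xi=16\pi\alpha_s\frac{C_F}{N_c}\,f^2\,
 \langle\omega^{-2}\rangle_+\langle\omega^{-1}\rangle_-\,
 e^{-2\vartheta}\,,\qquad
 \langle\omega^a\rangle_\pm=\int_0^\infty\!\dd\omega\,\omega^a
 \varphi_\pm(\omega)\,,
\label{GN}
\end{equation}
where $\varphi_\pm$ are the wave functions of leading and subleading
twist.

This expression does not yet determine the asymptotics. Both moments
diverge at $\omega=0$. A cutoff turns them into a term
$\alpha_s\vartheta^2e^{-2\vartheta}$, followed by terms that depend on
the cutoff. The soft overlap of the two mesons has the same power
behaviour and no factor of $\alpha_s$. Hence (\ref{GN}) can dominate
only if $\alpha_s\vartheta^2\gg1$, and there all orders of
perturbation theory are needed.

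We carry out the summation and find
\begin{equation}
 \xi(w,\mu_h)=\frac{8\pi^2}{N_c\,w^2}\,f^2(\mu_h)\,
 \varphi_+'(0,\mu_h)\,\varphi_-(0,\mu_h)\,,\qquad
 \mu_h^2\sim\Lambda^2w\,,
\label{main}
\end{equation}
where $\Lambda$ is a hadronic scale. The wave functions in
(\ref{main}) are evolved from $\mu\sim\Lambda$ with the one-loop
kernels and the two-loop cusp anomalous dimension. Their values at the
origin are proportional to the low-scale moments
$\langle\omega^{g-2}\rangle_+$ and $\langle\omega^{g-1}\rangle_\pm$,
where
\begin{equation}
 g=\frac{2C_F}{\beta_0}\ln\frac{\alpha_s(\mu)}{\alpha_s(\mu_h)}\,,
 \qquad\beta_0=\frac{11}{3}N_c-\frac23n_f\,.
\label{gdef}
\end{equation}
These moments converge for $0<g<1$. The explicit result,
Eq.~(\ref{NLL}), contains neither a cutoff nor a new hadronic
function. The coupling $C_F\alpha_s/2\pi$ of the single gluon is
replaced by $g^2$, which is of order unity.

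The accuracy of (\ref{main}) is next-to-leading logarithmic (NLL): its
relative corrections vanish for $\alpha_s\to0$ at fixed
$\alpha_s\vartheta$. We take the light quark to be massless and make
two assumptions about long distances. At $\mu\sim\Lambda$, the wave
functions are no more singular than usual at small momenta [see
(\ref{end})], and the purely soft overlap falls at least like $1/w^2$,
as QCD sum rules indicate~\cite{GN}. The derivation rests on the power
counting of momentum regions that is customary in resummation. We do
not calculate the first correction to (\ref{main}), and our argument
does not exclude that it is of order $\sqrt{\alpha_s}$.

Section~\ref{WF} introduces the wave functions and completes the
one-gluon formula. Their evolution is recalled in Sec.~\ref{Evol}. In
Sec.~\ref{DL} we sum the double logarithms for arbitrary wave
functions, and in Sec.~\ref{Asy} we use this sum as a matching
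condition to obtain (\ref{main}). The result is tested against
fixed-order calculations in Sec.~\ref{SR} and applied to physical form
factors in Sec.~\ref{apps}. Two appendices contain a tree-level
calculation and further checks.

We close this introduction with some remarks on earlier work. The
evolution of $\varphi_+$ was established by Lange and
Neubert~\cite{LN} and has since been extended to two and three
loops~\cite{BJM,JSWW}. Equation~(\ref{GN}) has been evaluated in a
quark model, with a constituent mass as the cutoff~\cite{LOR}. The
same divergences occur in heavy-to-light form factors, where they
prevent factorization order by order~\cite{BF,LN2}. The affected term
is therefore usually kept as an independent non-perturbative function.
The idea that Sudakov factors suppress endpoint regions is
old~\cite{LB,LS,ASY}, but dressing a single hard gluon with such a
factor misses the term $g^2$.

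The work closest to ours is that of Bell, B\"oer, Feldmann, Horstmann
and Shtabovenko on $B_c\to\eta_c$
transitions~\cite{Bell1,Bell2,Bell3}. They showed that the double
logarithms come from fermion ladders, of the kind known from backward
$e\mu$ scattering~\cite{GGLF}, intertwined with Sudakov factors. They
verified this through three loops, related it to the evolution of
cutoff moments, and found the asymptotics of the series. The ladder
weights in Sec.~\ref{DL} are the massless, heavy-to-heavy counterparts
of theirs. Their results hold for non-relativistic bound states, at
fixed coupling and with double-logarithmic accuracy. They leave open a
renormalized factorization formula and the extension to
non-perturbative mesons. The present paper takes these steps for the
Isgur--Wise function at NLL order. Its new results are the closed
kernel (\ref{K}) and the formulae (\ref{main}) and (\ref{NLL}).

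\section{Wave Functions and One-Gluon Exchange}
\label{WF}

Let $n_\pm$ be null vectors with $n_+\cdot n_-=2$, and write
$a_\pm=a\cdot n_\pm$ and $\gamma_\pm=\rlap/n_\pm$. In the Breit frame,
$v_\pm=v'_\mp=e^{\pm\vartheta/2}$. We use $D=\partial-iA$. In the
gauge $A_+=0$, let $q(\omega)$ and $A_\perp(\omega)$ be the Fourier
components, with plus momentum $\omega v_+$, of the fields on the
light ray along $n_+$. The wave functions we need are defined by
\begin{align}
 \langle0|Q_v^*\,q(\omega)|M\rangle&=\frac f2\,
 \big[\varphi_+(\omega)\,v_+\gamma_-
 +\varphi_-(\omega)\,v_-\gamma_+\big]u\,,\nonumber\\
 \langle0|Q_v^*\gamma_+\As_\perp(\omega_2)\,q(\omega_1)|M\rangle
 &=2f\,\frac{\varphi_3(\omega_1,\omega_2)}{\omega_2}\,\gamma_+u\,.
\label{wf}
\end{align}
For the final meson, $n_+$ and $n_-$ are interchanged. At small
momenta we assume the standard behaviour~\cite{GN,BMO}
\begin{equation}
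 \varphi_+=O(\omega)\,,\qquad\varphi_-=O(1)\,,\qquad
 \varphi_3=O(\omega_1\omega_2^2)\,.
\label{end}
\end{equation}
The Dirac equation implies~\cite{KKQT}
\begin{equation}
 \omega\varphi_-(\omega)-\int_0^\omega\!\dd\omega_1\,
 [\varphi_-(\omega_1)-\varphi_+(\omega_1)]
 =2\int_0^\omega\!\dd\omega_1\int_{\omega-\omega_1}^\infty
 \frac{\dd\omega_2}{\omega_2}\,
 \frac{\partial\varphi_3}{\partial\omega_2}\,.
\end{equation}
Dividing by $\omega^2$ and integrating, we obtain, with
$\Omega=\omega_1+\omega_2$,
\begin{equation}
 \varphi_-(0)=\langle\omega^{-1}\rangle_+
 -2\int\dd\omega_1\dd\omega_2\,\frac{\varphi_3}{\omega_1\Omega^2}\,.
\label{phi0}
\end{equation}

The large momentum components of the initial and final light quarks
are $p_+=\omega e^{\vartheta/2}$ and $p'_-=\omega'e^{\vartheta/2}$. In
a subgraph of virtuality $p_+p'_-$, the heavy-quark lines can be
replaced by light-like Wilson lines.\footnote{The invariants
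$v\cdot p'$ and $v'\cdot p$ do not introduce further scales. By the
Ward identity, longitudinal gluons carrying these energies add up to
Wilson lines, after which the loop integrals at these scales are
scaleless. Operators containing the field strength are suppressed by
$p_+p'_-/(v\cdot p')^2\sim e^{-\vartheta}$.} By boost invariance, the
only logarithm in a two-particle hard kernel is therefore
\begin{equation}
 \ell=\ln\frac{p_+p'_-}{\mu^2}
 =\ln\frac{\omega\omega'e^\vartheta}{\mu^2}\,.
\label{ell}
\end{equation}
In a colour-singlet state, a gluon that transfers the momentum $q$
from the Wilson lines to the light quark gives the vertex
\begin{equation}
 V(q)=\frac{4\pi\alpha_sC_F}{q^2}
 \left(\frac{\gamma_+}{q_+}-\frac{\gamma_-}{q_-}\right).
\label{V}
\end{equation}
The first term comes from the outgoing line, the second from the
incoming one.

We insert (\ref{V}), with $q_+=-p_+$ and $q_-=p'_-$, between the
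projectors (\ref{wf}) and include a factor $1/N_c$ from the colour
wave functions. With $\gamma_\mp\gamma_\pm\gamma_\mp=4\gamma_\mp$ and
$\bar u(v')\gamma_\pm u(v)\simeq2e^{-\vartheta/2}\bar u(v')u(v)$, each
term gives one half of (\ref{GN}). The three-particle contribution is
calculated in Appendix~\ref{AppA}. Introducing
\begin{equation}
 c=\frac{C_F\alpha_s}{2\pi}\,,\qquad
 {\cal N}=\frac{32\pi^2}{N_c}\,e^{-2\vartheta}
 \simeq\frac{8\pi^2}{N_cw^2}\,,
\end{equation}
we can write the complete lowest-order result as
\begin{align}
 \xi_{\text{Born}}&={\cal N}f^2\,c\,\langle\omega^{-2}\rangle_+
 \big[\langle\omega^{-1}\rangle_-+I_3\big]\,,\nonumber\\
 I_3&=\int\dd\omega_1\dd\omega_2\,\frac{\varphi_3}{\omega_2\Omega}
 \left(\frac{N_c}{C_F\,\omega_1}-\frac2\Omega\right).
\label{Born}
\end{align}
By (\ref{end}), $I_3$ converges. It thus comes with one logarithm less
than the two-particle term. For large $N_c$, Eq.~(\ref{phi0}) gives
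$I_3=\langle\omega^{-1}\rangle_+-\varphi_-(0)$.

\section{Evolution Equations}
\label{Evol}

We collect here the known equations that we shall use. At large
recoil~\cite{KR,FGGW},
\begin{align}
 \frac{\dd\ln\xi}{\dd\ln\mu}&=-\Gc\,\vartheta
 +\frac{C_F\alpha_s}{\pi}\,,\label{RGxi}\\
 \Gc&=\frac{C_F\alpha_s}{\pi}\left\{1+\frac{\alpha_s}{4\pi}
 \left[\Big(\frac{67}{9}-\frac{\pi^2}{3}\Big)N_c
 -\frac{10}{9}n_f\right]\right\}.\nonumber
\end{align}
The evolution of the wave functions is simplest in the
representation~\cite{BFWY,BM,BMO}
\begin{align}
 \varphi_+(\omega)&=\int_0^\infty\!\dd s\,\sqrt{\omega s}\,
 J_1(2\sqrt{\omega s})\,\eta_+(s)\,,\nonumber\\
 \varphi_-(\omega)&=\int_0^\infty\!\dd s\,J_0(2\sqrt{\omega s})\,
 \eta_-(s)\,,\qquad\eta_-=\eta_++\eta_3\,,
\label{dual}
\end{align}
where $\eta_3$ is a linear functional of $\varphi_3$. With
$\bar\mu=\mu e^{2\gamma_E}$, the Lange--Neubert equation reads
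\begin{equation}
 \frac{\dd\ln(f\eta_+)}{\dd\ln\mu}=-\Gc\ln(\bar\mu s)
 +\frac{5C_F\alpha_s}{4\pi}\,.
\label{RGeta}
\end{equation}
The kernel for $\varphi_3$ has the same cusp logarithm and is known
for any $N_c$~\cite{DGO,BMO}. Up to corrections of order $1/N_c^2$,
$f\eta_3$ obeys (\ref{RGeta}) with an additional term
$-N_c\alpha_s/2\pi$ on the right-hand side~\cite{BMO}.

According to (\ref{dual}), $\varphi_+'(0)=\int\dd s\,s\,\eta_+$ and
$\varphi_-(0)=\int\dd s\,\eta_-$. Evolution from $\mu$ to $\mu_h$
multiplies the integrands by $(\bar\mu s)^{-g}$ and by factors
independent of $s$. The Mellin transforms of the Bessel functions give
\begin{align}
 \int\dd s\,s^{1-g}\eta_+&=\frac{\Gamma(2-g)}{\Gamma(g)}\,
 \langle\omega^{g-2}\rangle_+\,,\nonumber\\
 \int\dd s\,s^{-g}\eta_+&=\frac{\Gamma(1-g)}{\Gamma(1+g)}\,
 \langle\omega^{g-1}\rangle_+\,,\nonumber\\
 \int\dd s\,s^{-g}\eta_-&=\frac{\Gamma(1-g)}{\Gamma(g)}\,
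 \langle\omega^{g-1}\rangle_-\,.
\label{Mellin}
\end{align}
The evolved functions $\varphi_+/\omega$ and $\varphi_-$ therefore
have finite limits at $\omega=0$, which they approach like $\omega^g$
[see (\ref{LNsol})]. For $g$ of order unity, these limits are
determined by the region $\omega\sim\Lambda$ of the initial functions.
The condition $g<1$ is required by the radiative tail
$\varphi_\pm\sim\ln\omega/\omega$~\cite{LN}. For $n_f=4$, it allows
$\alpha_s$ to decrease by a factor of more than twenty.

\section{Summation of Double Logarithms}
\label{DL}

Let the light quark absorb $n$ gluons, which we call rungs, and let
its successive momenta be $k_0=p,k_1,\dots,k_n=p'$. A double logarithm
in every loop arises when the intermediate quarks are on shell
and~\cite{GGLF,Bell1}
\begin{equation}
 p_+\gg k_{1+}\gg\dots\gg k_{n-1,+}\,,\qquad
 k_{1-}\ll\dots\ll k_{n-1,-}\ll p'_-\,.
\label{order}
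\end{equation}
The $i$th rung then has virtuality $k_{i-1,+}k_{i-}$. Its vertex and
the pole contribution of a quark propagator are
\begin{align}
 V_i&=\frac{4\pi\alpha_sC_F}{k_{i-1,+}k_{i-}}
 \left(\frac{\gamma_+}{k_{i-1,+}}+\frac{\gamma_-}{k_{i-}}\right),
 \nonumber\\
 \int\frac{\dd^4k}{(2\pi)^4}\,\frac{i\rlap/k}{k^2+i0}&\to
 \int\frac{\dd k_+\dd k_-}{16\pi^2}\int\frac{\dd\phi}{2\pi}\,
 \rlap/k\,,
\label{rules}
\end{align}
where $\phi$ is the azimuth of $k_\perp$.

We have $\gamma_\pm\rlap/k\gamma_\pm=2k_\pm\gamma_\pm$, whereas only
$\rlap/k_\perp$ survives between $\gamma_+$ and $\gamma_-$. Such mixed
terms vanish on averaging over $\phi$. If the adjacent gluon
propagators are expanded in $k_\perp$, the remainder carries a ratio
such as $k_{i+}/k_{i-1,+}$ and loses a logarithm. This is the step at
which we need a massless quark. Two chains are left, one made of
$\gamma_+$ and one of $\gamma_-$, and they contribute equally.

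In the $\gamma_+$ chain, every numerator $k_{i+}$ has to be
compensated by a denominator $k_{i+}$ of the outgoing heavy line. This
happens only if the rungs are attached to that line in the order
$1,\dots,n$, counted from the current. Diagrams in which rungs cross
or merge lack at least one of these denominators. Since the final
state is a colour singlet, each rung has the colour factor $C_F$ used
in (\ref{rules}). The chain thus equals the Born term multiplied by
\begin{equation}
 \prod_{i=1}^{n-1}c\,\dd x_i\,\dd y_i\,,\qquad
 x_i=\ln\frac{k_{i+}}{\mu}\,,\quad y_i=\ln\frac{k_{i-}}{\mu}\,.
\label{chain}
\end{equation}
We represent the $i$th rung by the point $P_i=(x_{i-1},y_i)$. By
(\ref{order}), these points form a staircase, along which $x$
decreases and $y$ increases.

Next we add a virtual gluon of momentum $l$, with $l_\perp^2=l_+l_-$,
and represent it by the point $(x,y)=(\ln l_+/\mu,\ln l_-/\mu)$. For a
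free heavy quark, such gluons exponentiate with the weight
$-c\,\dd x\,\dd y$. In the meson, the gluon couples coherently to the
total colour of the lines moving along $v$, and to that of the lines
moving along $v'$. There are two cases.

Suppose first that $l_+<k_{i-1,+}$ and $l_-<k_{i-}$ for some $i$. The
gluon cannot resolve the $i$th rung from the current. It sees the
light quark enter the vertex with the first group of lines and leave
it with the second. Both groups are colourless, and the gluon
decouples. We call the set of these points the screened region $D$.

Suppose now that there is no such $i$. Then $l_+>p_+$, or $l_->p'_-$,
or else the first quark with $k_{j+}<l_+$ also has $k_{j-}<l_-$. In
each case the light quark is too soft to act as an eikonal source for
the gluon and to compensate the colour of the heavy antiquark. The
gluon contributes as it does for a free heavy quark.

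Relative to the free heavy-quark vertex, a ladder is therefore
multiplied by $\exp\int_Dc\,\dd x\,\dd y$. The coupling runs with
$\mu^2e^{x+y}$, which is the virtuality of a rung or the $l_\perp^2$
of a virtual gluon. These weights agree with those found
in~\cite{Bell1,Bell2}; see Appendix~\ref{AppB}.

The sum over $n$ can be done exactly, because the rungs and the
screening have the same density $c$. For any bounded region $R$ of the
plane,
\begin{equation}
 1+\sum_{n=1}^\infty\ \int\limits_{\text{staircases in }R}
 \ \prod_{i=1}^nc(P_i)\,\dd^2P_i\ \exp\int_{D\cap R}c
 =\exp\int_Rc\,.
\label{id}
\end{equation}
To prove this, expand the right-hand side as
$\sum_N(1/N!)\int_{R^N}\prod c$. Call one of the $N$ points maximal if
no other point exceeds it in both coordinates, as is done in the
theory of random samples~\cite{BNS}. The maximal points form a
staircase, and the other points lie anywhere in its region $D\cap R$.
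There are $N!/(N-n)!$ ways to choose and order $n$ maximal points. The
sum over the remaining $N-n$ points gives the exponential on the
left-hand side.

We now separate the gluons into hard ones ($x+y>0$) and soft ones
($x+y<0$). Let $x_0$ refer to the first hard rung and $y_n$ to the
last. Soft rungs and soft virtual gluons with $x>x_0$ belong to the
wave function of the initial meson, and those with $y>y_n$ to that of
the final meson. The other soft points not screened by hard rungs fill
a region $R$ in which the virtual factor is
$\exp(-\int_Rc+\int_{D\cap R}c)$. By (\ref{id}), the sum over soft
rungs in this region is unity. The hard corrections to the free
heavy-quark vertex are removed by renormalizing the current at $\mu$.
Hence
\begin{equation}
 \xi(\mu)={\cal N}f^2\int\limits_{\ell>0}
 \frac{\dd\omega\,\dd\omega'}{\omega^2\omega'}\,
 \varphi_+(\omega)\,\varphi_-(\omega')\,K(\ell)
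 +\xi_{\text{soft}}(\mu)\,,
\label{fact}
\end{equation}
where $\xi_{\text{soft}}$ contains no hard rung, and $K$ is the sum
over hard staircases with fixed $x_0$ and $y_n$. It depends only on
$\ell=x_0+y_n$.

To find $K$, choose for $R$ the triangle $x<X$, $y<Y$, $x+y>0$. Then
(\ref{id}) becomes
\begin{equation}
 1+\int^X\!\dd x_0\int^Y\!\dd y_n\,\theta(x_0+y_n)\,K(x_0+y_n)
 =e^{S(X+Y)}\,,
\label{int}
\end{equation}
where
\begin{equation}
 S(\ell)=\int_\mu^{\mu e^{\ell/2}}\frac{\dd\mu'}{\mu'}\,
 \Gc(\mu')\left(\ell-2\ln\frac{\mu'}{\mu}\right)
\label{S}
\end{equation}
with $\Gc=2c$ at this accuracy. Differentiation with respect to $X$
and $Y$ shows that the kernel is a total derivative:
\begin{equation}
 K(\ell)=\frac{\dd^2}{\dd\ell^2}\,e^{S(\ell)}
 =\big[c+S'(\ell)^2\big]\,e^{S(\ell)}\,.
\label{K}
\end{equation}
At fixed coupling, $K=(c+c^2\ell^2)\,e^{c\ell^2/2}$. The first term is
one-gluon exchange with its Sudakov factor. The second is the sum of
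all longer ladders, and it dominates when $c\ell^2\gg1$.

\section{Asymptotics of the Isgur--Wise Function}
\label{Asy}

Consider first (\ref{fact}) at $\mu\sim\Lambda$. For
$\omega,\omega'\sim\Lambda$ we have $S'(\ell)\simeq g$, so that
$K\simeq g^2e^{S(\vartheta)}(\omega\omega'/\mu^2)^g$. The integral is
of order ${\cal N}f^2e^{S(\vartheta)}/\Lambda^3$, whereas by
assumption $\xi_{\text{soft}}$ is at most of order
${\cal N}f^2/\Lambda^3$. Since $S(\vartheta)\sim1/\alpha_s$, the
non-perturbative overlap is exponentially small.

More generally, let $\mu_h=\Lambda e^{\vartheta/2}$, choose a scale
$\mu_1<\mu_h$, and put
\begin{equation}
 \ell_1=\ln\frac{\mu_h^2}{\mu_1^2}\,,\qquad z=c(\mu_h)\,\ell_1^2\,.
\end{equation}
The ladders with no rung harder than $\mu_1$ are summed by removing a
triangle of side $\ell_1$ from $R$ in (\ref{id}). For
$\alpha_s\ell_1\ll1$, their share of the total is $e^{-z/2}$.

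At $\mu\sim\Lambda$, Eq.~(\ref{fact}) does not fix the normalization,
because the omitted terms $(\alpha_s\vartheta)^n$ are of order unity.
We therefore apply it at $\mu=\mu_1$, and let $\alpha_s\to0$ at fixed
$z$. By (\ref{ell}), the logarithms in the kernel and in the
convolution are now at most of order $\ell_1\sim\alpha_s^{-1/2}$.
Everything omitted in Sec.~\ref{DL} has at least one power of $\ell_1$
less per order, and is thus of relative size $\sqrt{\alpha_s}$. This
applies to the single logarithms, to the running of the coupling
between $\mu_1$ and $\mu_h$, and to the three-particle kernels such as
$I_3$. The logarithms of order $\vartheta$ reside in the wave
functions at $\mu_1$, where they are summed by the equations of
Sec.~\ref{Evol}.

Write $A=\ln(\Lambda/\omega)$ and $B=\ln(\Lambda/\omega')$. The
integral in (\ref{fact}) covers $A+B<\ell_1$. Outside strips of width
$O(1)$, the evolved functions $\varphi_+/\omega$ and $\varphi_-$ are
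negligible for negative $A$ and $B$, and are equal to their limits at
the origin for positive $A$ and $B$. Using (\ref{int}), we obtain
\begin{equation}
 \xi(\mu_1)={\cal N}Z(\mu_1)\,\big(e^{z/2}-1\big)
 +\xi_{\text{soft}}(\mu_1)\,,\qquad
 Z=f^2\varphi_+'(0)\,\varphi_-(0)\,.
\label{match}
\end{equation}

For large $z$, this result does not depend on how hard and soft
gluons were separated. Indeed,
$K(\ell_1-A-B)\le K(\ell_1)\,e^{-c\ell_1(A+B)/2}$, so the integral is
dominated by
\begin{equation}
 1\ll A,B\sim\ell_1/z\ll\ell_1\,.
\end{equation}
The cutoff at $\ell=0$ is far from this region. Other definitions of
the wave functions differ from ours by powers of $\alpha_sA^2$, and
such terms also appear in the $\overline{\text{MS}}$ evolution beyond
one loop. In the dominant region they are of order $1/z$. Since
$\xi_{\text{soft}}(\mu_1)$ has relative weight $e^{-z/2}$, we conclude
that $\xi(\mu_1)={\cal N}Z(\mu_1)\,e^{z/2}[1+O(1/z)]$.

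It remains to evolve from $\mu_1$ to $\mu_h$. Equations~(\ref{RGxi})
and (\ref{RGeta}) give
\begin{equation}
 \frac{\dd}{\dd\ln\mu}\ln\frac{\xi}{Z}
 =-\Gc\left(\vartheta-2\ln\frac\mu\Lambda\right)+O(\alpha_s)
 =-\Gc\ln\frac{\mu_h^2}{\mu^2}+O(\alpha_s)\,.
\label{ratio}
\end{equation}
The integral of this expression is $-z/2+O(\sqrt{\alpha_s})$, which
cancels the exponential. Thus $\xi(\mu_h)/{\cal N}Z(\mu_h)$ tends to
$1+O(1/z)$ as $\alpha_s\to0$. This ratio does not depend on $z$, which
can be taken arbitrarily large. Its limit is therefore unity, and this
is (\ref{main}). Equation~(\ref{ratio}) also shows that changing
$\mu_h$ by a factor of order unity is an $O(\alpha_s)$ effect. No
expansion in $1/N_c$ has been made.

To express the result through quantities at $\mu\sim\Lambda$, we set
$\mu_h=\mu e^{\vartheta/2}$ and integrate (\ref{RGxi}) and
(\ref{RGeta}). The cusp terms give $e^{S(\vartheta)}$ and a factor
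$(\bar\mu s)^{-g}$ for each meson. The other terms give
$e^{(5/2-1)g}$, with an extra $e^{-g}$ for $\eta_3$. With
(\ref{Mellin}), we arrive at
\begin{align}
 \xi(w,\mu)={}&\frac{8\pi^2f^2}{N_c\,w^2}\,
 \frac{e^{S(\vartheta)+3g/2}}{\bar\mu^{2g}}\,
 \frac{\Gamma(2-g)\,\Gamma(1-g)}{\Gamma(g)\,\Gamma(1+g)}\,
 \langle\omega^{g-2}\rangle_+\nonumber\\
 &\times\Big\{\langle\omega^{g-1}\rangle_+
 +e^{-g}\big[g\langle\omega^{g-1}\rangle_-
 -\langle\omega^{g-1}\rangle_+\big]\Big\}\,.
\label{NLL}
\end{align}
Here $f$ and the moments are taken at $\mu$, and $S$ is evaluated with
the two-loop $\Gc$ and the two-loop running coupling. The square
bracket is the quark--antiquark--gluon contribution; it vanishes if
$\varphi_3=0$. It enters at leading order through the evolution, even
though $I_3$ was negligible in the matching. Only its evolution factor
$e^{-g}$ relies on large $N_c$.

As an example, take the model functions of~\cite{GN},
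$\varphi_+=\omega\,e^{-\omega/\omega_0}/\omega_0^2$ and
$\varphi_-=e^{-\omega/\omega_0}/\omega_0$. The square bracket
vanishes, and
\begin{equation}
 \xi(w,\mu)=\frac{8\pi^2f^2}{N_c\,\omega_0^3\,w^2}\,
 e^{S(\vartheta)+3g/2}\,\Gamma(2-g)\,\Gamma(1-g)
 \left(\frac{\omega_0}{\bar\mu}\right)^{2g}.
\label{model}
\end{equation}

\section{QCD Sum Rules and Fixed-Order Checks}
\label{SR}

Nothing in the derivation requires the external states to be
ground-state mesons. We may therefore replace them by interpolating
currents and compare with the perturbative three-point correlator used
in QCD sum rules. For a current at Euclidean distance $1/T$, the
products $f^2\varphi_\pm e^{-\bar\Lambda/T}$, with
$\bar\Lambda=m_M-m_Q$, are replaced by~\cite{GN}
\begin{equation}
 \Pi_+=\frac{N_cT}{8\pi^2}\,\omega\,e^{-\omega/2T}\,,\qquad
 \Pi_-=\frac{N_cT^2}{4\pi^2}\,e^{-\omega/2T}\,.
\end{equation}
These have the exponential shape, with $\omega_0=2T$. We expand
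(\ref{model}), using $S=c\vartheta^2/2$, $g=c\vartheta$ and
$\Gamma(2-g)\Gamma(1-g)=1+(2\gamma_E-1)g+\dots$, and find
\begin{equation}
 f^2\xi\,e^{-2\bar\Lambda/T}\to\frac{N_cT^3}{4\pi^2w^2}
 \left\{1+\frac{C_F\alpha_s}{4\pi}\left[\vartheta^2+\vartheta
 \Big(1-4\gamma_E+4\ln\frac{2T}{\mu}\Big)+O(1)\right]\right\}.
\label{pred}
\end{equation}

Neubert has calculated this correlator to two loops for arbitrary
$w$~\cite{N2}. For $N_c=3$ and in our normalization, his
Eqs.~(48)--(51) read
\begin{align}
 &\frac{3T^3}{4\pi^2(w+1)^2}\left\{1+\frac{\alpha_s}{\pi}
 \left[c_{\text{pert}}-\gamma\Big(\ln\frac\mu T+\gamma_E-\frac32\Big)
 +\text{const}\right]\right\},\nonumber\\
 &c_{\text{pert}}=\frac\gamma2\Big(4\ln2-3+\ln\frac{w+1}{2}\Big)
 -\frac43\,[w\,h(w)-1]+\ln\frac{w+1}{2}+\frac23\,\vartheta^2\,,
\label{twoloop}
\end{align}
where $\gamma=\frac43(\vartheta\coth\vartheta-1)$, and $h$ is a
combination of dilogarithms with $w\,h(w)\to\frac34\vartheta^2$. At
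large recoil,
$c_{\text{pert}}=\frac13[\vartheta^2+(4\ln2-5)\vartheta]+O(1)$.
Substituting this into (\ref{twoloop}) gives exactly (\ref{pred}).

The normalization, the double logarithm and the complete single
logarithm all agree. The last of these is the term that the cutoff
in~\cite{GN} leaves undetermined. The agreement is better than our
derivation guarantees, since a fixed-order calculation probes
$\alpha_s\vartheta^2\ll1$. In the correlator, the soft overlap
supplies precisely the term needed to cancel the $-1$ in
(\ref{match}).

A second check shows how one-gluon exchange is contained in a formula
without an explicit $\alpha_s$. At NLL order we are free to choose
$\mu_h$ under the integrals over the variables $s$ and $s'$ of the two
mesons. With $\mu_h^2=\mu^2e^L$ and $L=\vartheta-\ln(\bar\mu^2ss')$,
the expansion of (\ref{main}) to first order is
\begin{equation}
 \xi={\cal N}f^2\int\dd s\,\dd s'\,s\,\eta_+(s)
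 \Big\{\eta_-(s')\Big[1+\frac c2\,(L^2+3L)\Big]
 -c\,L\,\eta_3(s')\Big\}\,.
\label{expand}
\end{equation}
Take wave functions with $\varphi_+'(0)=\varphi_-(0)=0$, for which
(\ref{Born}) converges. The only surviving terms are
$c\ln s\ln s'\,\eta_-$ and $c\ln s\,\eta_3$. Differentiating
(\ref{Mellin}) at $g=0$ gives
$\int\dd s\,s\ln s\,\eta_+=-\langle\omega^{-2}\rangle_+$ and
$\int\dd s\,\ln s\,\eta_-=-\langle\omega^{-1}\rangle_-$. Moreover,
$\int\dd s\,\eta_3=\varphi_-(0)-\langle\omega^{-1}\rangle_+=-I_3$ at
large $N_c$. Thus (\ref{expand}) reproduces (\ref{Born}): the
two-particle term for any $N_c$, and the three-particle term to the
accuracy of its evolution factor.

\section{Applications}
\label{apps}

The factor $e^S$ in (\ref{NLL}) grows with $w$. This is a property of
the HQET current renormalized at fixed $\mu$, and it is compensated in
physical form factors. Consider the $B\to B^*$ form factor $h_V$ of
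the current $\bar b\gamma^\mu b$, which describes one of the two
dominant channels of meson pair production in $e^+e^-$
annihilation~\cite{GN}. For $1\ll w\ll m_b/\Lambda$, it equals
$C(\mu)\,\xi(w,\mu)$. The coefficient $C$ factorizes into the massless
quark form factor at $Q^2=m_b^2e^\vartheta$ and matching factors at
$m_b$~\cite{MM,BeMe,FHMS}. At NLL order,
\begin{equation}
 \ln C(\mu)=-\int_{m_b}^Q\frac{\dd\mu'}{\mu'}
 \left(\Gc\ln\frac{Q^2}{\mu'^2}-\frac{3C_F\alpha_s}{2\pi}\right)
 -\int_\mu^{m_b}\frac{\dd\mu'}{\mu'}
 \left(\Gc\,\vartheta-\frac{C_F\alpha_s}{\pi}\right).
\label{C}
\end{equation}
Together with (\ref{NLL}), this determines $h_V$ at the same order.

The second integral in (\ref{C}) is the bremsstrahlung factor included
in~\cite{GN}. At fixed coupling, the double logarithm from the first
integral is $e^{-c\vartheta^2/2}$, and it cancels $e^S$. The
enhancement $c\vartheta^2/2$ obtained from (\ref{GN}) with a cutoff is
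thus the first term of $1-e^{-c\vartheta^2/2}$, which saturates. With
running coupling, we differentiate (\ref{S}) and (\ref{C}) and obtain
\begin{equation}
 \frac{\dd\ln h_V}{\dd\ln w}=-2-\frac{2C_F}{\beta_0}
 \ln\frac{\alpha_s(\Lambda\sqrt w)}{\alpha_s(m_b\sqrt w)}
 +O(\alpha_s)\,,
\end{equation}
where flavour thresholds have been ignored. The anomalous power
decreases with $w$. It replaces the constant
$(2C_F/\beta_0)\ln[\alpha_s(\mu)/\alpha_s(m_b)]$ of~\cite{GN}.

The form factors of pseudoscalar and of longitudinally polarized
vector mesons are proportional to $\xi\pm2\xi_3/m_b$, where
$\xi_3=4\pi\alpha_s(C_F/N_c)f^2\langle\omega^{-1}\rangle_+^2
e^{-\vartheta}$ is of leading twist~\cite{GN}. They have zeros at
timelike and spacelike momentum transfer, respectively. We treat these
zeros with double-logarithmic accuracy only. At leading twist, an
additional rung costs a factor $k_+/p_+$ or $k_-/p'_-$. There is no
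ladder, and $\xi_3$ is just multiplied by $e^S$.\footnote{Combined
with (\ref{C}), this corresponds to a factor
$\exp\{\frac c2[\ln^2(xyQ^2/\mu^2)-\ln^2(Q^2/\mu^2)]\}$ in the hard
kernel of the pion form factor at small momentum fractions $x$ and
$y$. It agrees with the leading one- and two-loop logarithms in
Eqs.~(A1a) and (A2a) of~\cite{CCFJ}.} This factor cancels in the ratio
$\xi/\xi_3$, and for $c\vartheta^2\gg1$ the zeros lie at
\begin{equation}
 |w_0|\simeq\frac{2\pi m_b}{C_F\alpha_s}\,
 \frac{\varphi_+'(0)\,\varphi_-(0)}{\langle\omega^{-1}\rangle_+^2}
 \sim\frac{m_b}{\alpha_s\Lambda}\,.
\end{equation}
The factor $\ln^2|w_0|$ in the one-gluon estimate is replaced by
$4\pi/(C_F\alpha_s)$.

The asymptotic regime is approached slowly. For $\alpha_s=0.3$, one
has $S\approx0.3$ at $w=10$, and $S$ reaches unity only for $w$ of
order 100. For physical $B$ mesons with $w\lesssim m_b/\Lambda$, the
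non-perturbative overlap is therefore only mildly suppressed, and
(\ref{NLL}) should be regarded as an estimate.

To summarize, the divergent one-gluon formula for the Isgur--Wise
function is the first term of a series whose sum is finite and of
order $\alpha_s^0$. The sum is fixed by $\varphi_+'(0)$ and
$\varphi_-(0)$ at the scale $\Lambda\sqrt w$, or equivalently by
fractional moments of the wave functions at a hadronic scale. At NLL
order, the large-recoil limit of $\xi$ thus requires no hadronic input
other than the decay constant and the light-cone wave functions.

\appendix

\section{Quark--Antiquark--Gluon Contribution}
\label{AppA}

We work in the rest frame of the initial meson. The final quark has
only a minus component $k_-$, and its spinor obeys
$\bar u_k\gamma_+=0$. The initial quark and the transverse gluon have
momenta $p_1$ and $p_2$ with plus components $\omega_1$ and
$\omega_2$. To avoid confusion with the quark field, we denote the
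momentum of the hard gluon by $r$. The Wilson lines produce the field
\begin{equation}
 a^\mu=4\pi\alpha_s\,t^aT^a\,\frac{j^\mu}{r^2}\,,\qquad
 j^\mu=\frac{n_-^\mu}{r_-}-\frac{n_+^\mu}{r_+}\,,
\end{equation}
where $T^a$ acts on the heavy antiquark, and $T^a=-t^a$ on the final
singlet. We quote amplitudes in units of $4\pi\alpha_s/k_-^2$. The
two-particle term is $C_F\,\bar u_k\gamma_-q(\omega)/\omega$. It
includes the absorption of the gluon before the hard scattering. A
transverse gluon does not couple to the Wilson lines, so two diagrams
remain. In both of them $r_+=-\Omega$ and $r_-=k_-$.

If the gluon is absorbed after the hard scattering, the intermediate
quark has $p=k-p_2$, $p^2=-\omega_2k_-$, and
$\bar u_k\As_\perp\rlap/p\,\rlap/j\,q
=-(2\omega_2/\Omega)\,\bar u_k\As_\perp q$. The colour factor is
$-(C_F-N_c/2)$. Including the factor $-1/(p^2r^2)$ from the
propagators, we get
\begin{equation}
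 -\frac{2C_F-N_c}{\Omega^2}\,\bar u_k\As_\perp q\,.
\label{A2}
\end{equation}

For the three-gluon vertex we use the background Feynman gauge, in
which the field equation contains $D^2a_\nu+2i[G_{\mu\nu},a^\mu]$. To
first order in $A_\perp$, it gives
$\delta a_\nu=2[A_\nu,p_2\cdot a]/(k-p_1)^2$. Here
$p_2\cdot j=\omega_2/\Omega$ and $(k-p_1)^2=-\omega_1k_-$. With the
colour factor $N_c/2$, the result is
\begin{equation}
 \frac{N_c\,\omega_2}{\omega_1\Omega^2}\,\bar u_k\As_\perp q\,.
\label{A3}
\end{equation}

The coefficients in (\ref{A2}) and (\ref{A3}) add up to
$N_c/(\omega_1\Omega)-2C_F/\Omega^2$. Since
$\bar u_k=\frac14\bar u_k\gamma_-\gamma_+$ and
$\gamma_-\gamma_+u=2\gamma_-u$, the definitions (\ref{wf}) turn
$\bar u_k\As_\perp q$ into
$f(\varphi_3/\omega_2)\,\bar u_k\gamma_-u$, and $\bar u_k\gamma_-q$
into $f\varphi_-\,\bar u_k\gamma_-u$. This gives (\ref{Born}). The
kernel agrees with that of the heavy-to-light form
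factor~\cite{LN2,Bell2} in the limit of a small spectator momentum
fraction.

\section{Checks of the Ladder Sum}
\label{AppB}

At one loop and in dimensional regularization, the second rung and the
screened region each give $c/\varepsilon^2$ relative to the Born term.
Their sum is $(\alpha_s/4\pi)\,4C_F/\varepsilon^2$. The same double
pole is found by direct calculation for the coefficient of $\varphi_-$
in the heavy-to-light case, Eq.~(4.6) of~\cite{Bell2}. A non-Abelian
double pole appears there only in the term proportional to the
light-quark mass.

Next, apply (\ref{id}) to the band of the $(x,y)$ plane between two
renormalization scales. Its weight per unit of $A=\ln(\Lambda/\omega)$
is $g$. Let $F$ stand for $\varphi_+/\omega$ or $\varphi_-$ with the
$\omega$-independent Sudakov factor removed, and let $F_0$ be its
initial value. Either the band contains no rung below $A$, or its
first rung lies at some $A'<A$ and the later ones sum to unity. Hence
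\begin{equation}
 F(A)=e^{-gA}F_0(A)+g\int_0^A\!\dd A'\,e^{-gA'}F_0(A')\,.
\label{LNsol}
\end{equation}
Differentiation shows that
$\partial F/\partial g=-AF+\int_0^A\dd A'F(A')$. This is the
small-$\omega$ form of the Lange--Neubert equation~\cite{LN,Bell3}.
The ladder thus reproduces the operator evolution, including the
equality of the two densities on which (\ref{id}) rests.

Finally, consider the static quark model, in which a light-quark mass
$m$ provides the cutoff. Divided by the $n=1$ term, the weight of a
ladder at fixed coupling is
\begin{equation}
 \prod_{i=1}^{n-1}c\,\dd x_i\,\dd y_i\,
 e^{-c\,(x_{i-1}-x_i)(y_n-y_i)}\,,\qquad k_{i+}k_{i-}>m^2\,.
\end{equation}
This is the iteration of the equation for the function $f_1$ in
Eq.~(2.3) of~\cite{Bell2}. For $z=c\vartheta^2\to\infty$, that
function tends to $z-1$~\cite{Bell1,Bell3}. Our cutoff on the gluon
virtuality gives $z+1$ for the same ratio, by (\ref{K}). The leading
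terms agree, and the dependence on the cutoff is of relative order
$1/z$, as found in Sec.~\ref{Asy}. For $m\neq0$ there are in addition
non-planar double logarithms~\cite{Bell1}, which are not covered by
(\ref{main}).

\end{document}
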